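\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\bd}{\partial X}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Relatively dominated representations from traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

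\begin{abstract}
Zhu characterized relatively dominated representations by eigenvalue gaps, and by gaps together with limit maps. This note gives short proofs of both characterizations.

The main step is the passage from eigenvalues to singular values. Earlier arguments rest on the Abels--Margulis--Soifer lemma; ours uses only a non-vanishing trace and the fact that boundary orbits are infinite. For representations which are not semisimple, we show by example that the limit maps must be required to attract at parabolic points, and we prove that no further hypothesis is then needed.
\end{abstract}

\maketitle

\section{Introduction}

The relatively dominated representations of Zhu \cite{Zhu21}, like the related classes of Kapovich--Leeb \cite{KL}, extend the Anosov condition to relatively hyperbolic groups. Their definition, recalled in \S\ref{sec:def}, has two parts. Conditions (D$\pm$) compare the singular values of $\rho(\gamma)$ with the displacement $|\gamma|_c$ of $\gamma$ in a cusped space. Two further conditions, unique limits and uniform transversality, concern the peripheral subgroups.

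Replacing singular values by eigenvalues, and displacement by stable translation length, gives conditions (D$^\lambda_\pm$). Kassel--Potrie \cite{KP22} showed that eigenvalue gaps characterize Anosov representations of hyperbolic groups. Our main purpose is to give an elementary proof of Zhu's relative version.\footnote{Numbered references to \cite{Zhu23}, \cite{ZZ1} and \cite{ZZ2} are to the arXiv versions.}

\begin{introthm}[{\cite[Th.\,B]{Zhu23}; Corollary \ref{cor:eig}}]\label{thm:A}
Let $\Gamma$ be hyperbolic relative to $\Pc$, and let $\rho\colon\Gamma\to\SL(d,\R)$ be semisimple. Then $\rho$ is $P_1$-dominated relative to $\Pc$ if and only if it satisfies \textup{(D$^\lambda_\pm$)}, unique limits and uniform transversality.
\end{introthm}

The usual strategy, found in \cite{Ben,DGLM,GGKW,KP22}, is to multiply $\gamma$ by a bounded element $f$ so that the eigenvalues and stable length of $\gamma f$ approximate the singular values and displacement of $\gamma$. Zhu controls the eigenvalues by the Abels--Margulis--Soifer lemma \cite{AMS}, in Benoist's form. He controls the stable length by adapting a Floyd boundary argument of Tsouvalas \cite{Tso} and tracking peripheral excursions. The most direct earlier route we know is through the simultaneous Abels--Margulis--Soifer lemma of Kassel--Potrie \cite[Cor.\,1.8]{KP25}, which provides one $f$ for both tasks. That lemma is proved by developing quantitative proximality in projective spaces and Gromov boundaries, and constructing simultaneously proximal elements.

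Much less is needed. We have
\[
\frac{\sigma_2}{\sigma_1}(g)=\frac{\|\wedge^2g\|}{\|g\|^2},
\]
and in the denominator the trivial inequality $\lambda_1(g)\le\|g\|$ already points the right way. So it suffices to bound a norm by a spectral radius in one irreducible representation at a time, and a trace does this. The condition this imposes on $f$ is the non-vanishing of a linear form, so it can be met within any basis of group elements. Translating the basis then takes care of the stable length. The whole proof consists of \S\ref{sec:eig} and the standard Lemma \ref{lem:stable}. It involves no proximal elements, Floyd boundaries or peripheral excursions. The use of traces to bound irreducible matrix groups is classical and goes back to Burnside; see \cite{RR}.

We also prove Zhu's characterization by limit maps, a relative analogue of results of Gu\'eritaud--Guichard--Kassel--Wienhard \cite{GGKW}.

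\begin{introthm}[{cf.\ \cite[Th.\,C]{Zhu23}}]\label{thm:B}
Let $\Gamma$ be hyperbolic relative to $\Pc$. For any representation $\rho\colon\Gamma\to\SL(d,\R)$, the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $\rho$ is $P_1$-dominated relative to $\Pc$;
\item $\rho$ satisfies \textup{(D$\pm$)} and has continuous, equivariant, transverse, dynamics-preserving limit maps;
\item $\rho$ satisfies \textup{(D$^\lambda_\pm$)} and has such limit maps.
\end{enumerate}
\end{introthm}

In (3), Zhu assumes in addition that $\rho$ is semisimple or that the limit map is a homeomorphism onto the limit set $\Lambda_1(\rho)$. We need neither assumption, but one point requires care. A dynamics-preserving map sends each parabolic point to ``the parabolic fixed point'' of its stabilizer, and we take this to mean the \emph{attracting} fixed point. This choice matters only for (3)$\Rightarrow$(1) with $\rho$ not semisimple, and there it cannot be avoided. Example \ref{eg} shows that this implication fails, even under the hypothesis on $\Lambda_1(\rho)$, if the fixed point is merely a limit of top singular directions. The same example refutes \cite[Th.\,4.1(b) and Cor.\,5.3]{Zhu23} as they are stated, with no dynamics-preserving hypothesis.

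Theorem \ref{thm:B} uses two outside results, neither of which enters Theorem \ref{thm:A}. The non-semisimple case uses an estimate of Zhu--Zimmer on a single peripheral subgroup (Theorem \ref{thm:ZZ}). When $\Pc$ is empty, we quote the existence of Anosov limit maps. When $\Pc$ is non-empty we construct the limit maps directly, so we neither use nor reprove \cite[Prop.\,A]{Zhu23}, whose role is to support the construction in \cite{Zhu21}.

\subsection*{Organization}
Background is in \S\ref{sec:prelim} and the definitions are in \S\ref{sec:def}. Theorem \ref{thm:A} is proved in \S\ref{sec:eig}. Theorem \ref{thm:B} and the example occupy \S\ref{sec:maps}.

\section{Preliminaries}\label{sec:prelim}

We write $u\lesssim v$ if $u\le Cv$ for a constant $C$ independent of the group element, and $u\asymp v$ if $u\lesssim v\lesssim u$. Along a sequence, $C$ may depend on the sequence and the inequality is meant for large $n$.

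\subsection{Cusped spaces and their boundaries}\label{sub:cusp}

As in \cite[Def.\,3.1]{Zhu23}, $\Gamma$ is finitely generated and torsion-free, and $\Pc$ is a finite collection of proper, infinite, finitely generated subgroups. Fix a finite symmetric generating set $S$ such that $S\cap P$ generates $P$ for each $P\in\Pc$, and let $|\cdot|_P$ be the resulting word length on $P$.

The \textbf{cusped space} $X$ of Groves--Manning \cite{GM} is the Cayley graph of $\Gamma$ with a horoball attached along each coset $gP$. The horoball has vertex set $gP\times\Z_{\ge0}$, and $(u,k)$ is joined to $(u,k+1)$, and to $(u',k)$ when $0<|u^{-1}u'|_P\le2^k$. The group $\Gamma$ is \textbf{hyperbolic relative to} $\Pc$ if the proper space $X$ is Gromov-hyperbolic, which we assume from now on. Put
\[
|\gamma|_c=d_X(\id,\gamma),\qquad |\gamma|_{c,\infty}=\lim_{k\to\infty}\tfrac1k|\gamma^k|_c\le|\gamma|_c .
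\]
The elements with $|\gamma|_{c,\infty}>0$ are called \textbf{loxodromic}. They are the non-trivial elements not conjugate into any $P\in\Pc$.

If $\Gamma$ is infinite cyclic then $\Pc$ is empty, and each of the equivalent statements in Theorems \ref{thm:A} and \ref{thm:B} says that a generator has biproximal image. We set this case and the trivial group aside. The following facts about the Bowditch boundary $\bd$ are then standard \cite{Bow}. Only the first two are used for Theorem \ref{thm:A}.
\begin{itemize}
\item Every sequence going to infinity in $\Gamma$ has a subsequence with $\gamma_n\to x$ and $\gamma_n^{-1}\to y$ for some $x,y\in\bd$. Then $\gamma_np\to x$ for $p\ne y$, and $\gamma_n^{-1}q\to y$ for $q\neq x$.
\item Every orbit in $\bd$ is infinite and dense.
\item The group $\Gamma$ has exponential growth.
\item Each $P\in\Pc$ accumulates at a single point $\partial P$, is the stabilizer of that point, and acts cocompactly on $\bd\smallsetminus\{\partial P\}$. The points $\partial P$ lie in distinct orbits. Their translates are the \textbf{parabolic points}.
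\item Every other $x\in\bd$ is \textbf{conical}: there are $\gamma_n\to x$ with $\gamma_n^{-1}\to y$ and $\gamma_n^{-1}x\to z\ne y$.
\end{itemize}
We fix a visual metric $d_\infty$ on $\bd$. A lower bound on $d_\infty(p,q)$ amounts to an upper bound on the distance from $\id$ to a geodesic joining $p$ and $q$.

\subsection{Gromov products and stable length}

Let $\langle g,h\rangle=\frac12(|g|_c+|h|_c-|g^{-1}h|_c)$. Choose $\delta\ge0$ such that $\langle g,h\rangle\ge\min\{\langle g,u\rangle,\langle u,h\rangle\}-\delta$ for all $g,h,u\in\Gamma$. We include the usual proof of the following well-known fact (cf.\ \cite{DGLM}).

\begin{lem}\label{lem:stable}
If $\gamma_n\to x$ and $\gamma_n^{-1}\to y$, where $x\neq y$ in $\bd$, then $|\gamma_n|_c-|\gamma_n|_{c,\infty}$ is bounded.
\end{lem}

\begin{proof}
Since $x\ne y$, the products $\langle\gamma_n,\gamma_n^{-1}\rangle$ are bounded by some $R$. Let $g=\gamma_n$, with $n$ so large that $|g|_c>2R+2\delta$. We claim that $\langle g^k,g^{-1}\rangle\le R+\delta$ for all $k\ge0$. This is clear for $k=0$. If it holds for $k$, then $\langle g,g^{k+1}\rangle=|g|_c-\langle g^k,g^{-1}\rangle>R+\delta$, and
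\[
R\ge\min\{\langle g,g^{k+1}\rangle,\langle g^{k+1},g^{-1}\rangle\}-\delta
\]
gives it for $k+1$. Thus $|g^{k+1}|_c-|g^k|_c=|g|_c-2\langle g^k,g^{-1}\rangle\ge|g|_c-2R-2\delta$ for all $k$, and so $|g|_{c,\infty}\ge|g|_c-2R-2\delta$.
\end{proof}

\subsection{Singular values and eigenvalues}\label{sub:lin}

For an invertible $d\times d$ matrix $g$, let $\sigma_1\ge\dots\ge\sigma_d$ be its singular values and $\lambda_1\ge\dots\ge\lambda_d$ the moduli of its eigenvalues. Then $\sigma_1(g)$ is the operator norm $\|g\|$, and $\lambda_i(g)=\lim_k\sigma_i(g^k)^{1/k}$. Writing $g^*$ for the inverse transpose, we have
\[
\|\wedge^2g\|=\sigma_1\sigma_2,\quad \lambda_1(\wedge^2g)=\lambda_1\lambda_2,\quad
\|g\otimes g^*\|=\frac{\sigma_1}{\sigma_d},\quad \lambda_1(g\otimes g^*)=\frac{\lambda_1}{\lambda_d}.
\]

When $\sigma_i>\sigma_{i+1}$, let $U_i(g)$ be the span of the $i$ longest axes of the image under $g$ of the unit ball. Suppose $g_n/\|g_n\|\to T$. By the singular value decomposition, $T$ has rank one exactly when $\frac{\sigma_1}{\sigma_2}(g_n)\to\infty$, and in that case
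\begin{equation}\label{eq:U}
U_1(g_n)\to\im T,\qquad U_{d-1}(g_n^{-1})\to\ker T .
\end{equation}

A representation $\rho$ is \textbf{semisimple} if its image has reductive Zariski closure, or equivalently if it is a direct sum of irreducible representations. Algebraic representations of reductive groups are completely reducible, so $\wedge^2\rho$ and $\rho\otimes\rho^*$ are then also direct sums of irreducible representations.

\section{Relatively dominated representations}\label{sec:def}

For $\rho\colon\Gamma\to\SL(d,\R)$ we consider four conditions. Each asks that there be an exponent $\mu_\pm>0$ for which the inequality holds on all of $\Gamma$:
\begin{align*}
&(\mathrm D-)\quad \frac{\sigma_1}{\sigma_2}(\rho(\gamma))\gtrsim e^{\mu_-|\gamma|_c},
&&(\mathrm D^\lambda_-)\quad \frac{\lambda_1}{\lambda_2}(\rho(\gamma))\gtrsim e^{\mu_-|\gamma|_{c,\infty}},\\
&(\mathrm D+)\quad \frac{\sigma_1}{\sigma_d}(\rho(\gamma))\lesssim e^{\mu_+|\gamma|_c},
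&&(\mathrm D^\lambda_+)\quad \frac{\lambda_1}{\lambda_d}(\rho(\gamma))\lesssim e^{\mu_+|\gamma|_{c,\infty}}.
\end{align*}

\begin{defn}[{\cite[Def.\,3.1]{Zhu23}}]
The representation $\rho$ is \textbf{$P_1$-dominated relative to $\Pc$} if it satisfies (D$\pm$) and the following two conditions.
\begin{itemize}
\item (unique limits) For each $P\in\Pc$, as $\eta\to\infty$ in $P$, the spaces $U_1(\rho(\eta))$ and $U_{d-1}(\rho(\eta))$ converge to a line $\xi(P)$ and a hyperplane $\xi^*(P)$.
\item (uniform transversality) For each $R$ there is $\theta>0$ such that
\[
\sin\angle\big(\rho(g)\xi(P),\rho(h)\xi^*(P')\big)\ge\theta
\]
whenever $g\,\partial P$ and $h\,\partial P'$ are the ends of a geodesic of $X$ passing within $R$ of $\id$.
\end{itemize}
\end{defn}

\begin{rmk}
Zhu describes these pairs of parabolic points as the ends of ``metric quasigeodesic paths'' through $\id$, which model the projections of quasigeodesics of $X$ to the Cayley graph. We understand this to mean that the quasigeodesic itself, and not only its projection, passes near $\id$. Otherwise the two ends could be arbitrarily close, and since $\xi(P)\subset\xi^*(P)$ the condition would fail even for Fuchsian lattices. The same inclusion shows that distinct parabolic points receive distinct lines, which Zhu lists separately. Our proof of Theorem \ref{thm:A} does not depend on how the two peripheral conditions are worded.
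\end{rmk}

\begin{defn}\label{def:maps}
Maps $\xi\colon\bd\to\proj(\R^d)$ and $\xi^*\colon\bd\to\Gr_{d-1}(\R^d)=\proj(\R^{d*})$ are \textbf{transverse} if $\xi(x)\oplus\xi^*(y)=\R^d$ for all $x\ne y$. They are \textbf{dynamics-preserving} if the following hold for $(\rho,\xi)$, and likewise for $(\rho^*,\xi^*)$:
\begin{enumerate}[(i)]
\item for loxodromic $\gamma$, the line $\xi(\lim_n\gamma^n)$ is the attracting eigenline of $\rho(\gamma)$;
\item for $P\in\Pc$, the line $\xi(\partial P)$ is the attracting fixed point of $\rho(P)$: for all $z$ in some non-empty open subset of $\proj(\R^d)$, we have $\rho(\eta)z\to\xi(\partial P)$ as $\eta\to\infty$ in $P$.
\end{enumerate}
\end{defn}

\section{From eigenvalue gaps to singular value gaps}\label{sec:eig}

\begin{thm}\label{thm:eig}
Conditions \textup{(D$-$)} and \textup{(D$+$)} imply \textup{(D$^\lambda_-$)} and \textup{(D$^\lambda_+$)} respectively. If $\rho$ is semisimple, both converses hold. The exponents $\mu_\pm$ are unchanged in either direction.
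\end{thm}

Since the peripheral conditions appear on both sides of Theorem \ref{thm:A}, we obtain it at once.

\begin{cor}[Theorem \ref{thm:A}]\label{cor:eig}
A semisimple representation is $P_1$-dominated relative to $\Pc$ exactly when it satisfies \textup{(D$^\lambda_\pm$)}, unique limits and uniform transversality.
\end{cor}

Both converses come from the next statement, whose proof we defer for a moment.

\begin{prop}\label{prop:trace}
Let $\tau$ be an irreducible finite-dimensional real representation of $\Gamma$. Let $\mu\ge0$, and let $M\colon\Gamma\to\R_{>0}$ satisfy $M(gh)\le M(g)M(h)$. Then
\[
\lambda_1(\tau(\gamma))\lesssim M(\gamma)e^{-\mu|\gamma|_{c,\infty}}\ \text{ on }\Gamma
\quad\Longrightarrow\quad
\|\tau(\gamma)\|\lesssim M(\gamma)e^{-\mu|\gamma|_c}\ \text{ on }\Gamma .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
For the first assertion, apply (D$\pm$) to $\gamma^k$, take $k$th roots and let $k\to\infty$.

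Now let $\rho$ be semisimple. By (D$^\lambda_-$) and $\lambda_1\le\sigma_1$,
\[
\lambda_1(\wedge^2\rho(\gamma))\lesssim\|\rho(\gamma)\|^2e^{-\mu_-|\gamma|_{c,\infty}} .
\]
Apply Proposition \ref{prop:trace} to each irreducible summand of $\wedge^2\rho$, with $M(\gamma)=\|\rho(\gamma)\|^2$ and $\mu=\mu_-$. We get $\|\wedge^2\rho(\gamma)\|\lesssim\|\rho(\gamma)\|^2e^{-\mu_-|\gamma|_c}$, which is (D$-$).

Similarly, (D$^\lambda_+$) lets us apply the proposition to each irreducible summand of $\rho\otimes\rho^*$, with $M(\gamma)=e^{\mu_+|\gamma|_c}$ and $\mu=0$. This gives (D$+$).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
Suppose that $\|\tau(\gamma_n)\|\,e^{\mu|\gamma_n|_c}/M(\gamma_n)\to\infty$ for some sequence $(\gamma_n)$. Let $A$ be the linear span of $\tau(\Gamma)$, which is an algebra. After passing to a subsequence,
\[
\gamma_n\to x\in\bd,\qquad\gamma_n^{-1}\to y\in\bd,\qquad\frac{\tau(\gamma_n)}{\|\tau(\gamma_n)\|}\to T\in A\smallsetminus\{0\}.
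\]

The linear form $a\mapsto\tr(Ta)$ is non-zero on $A$. Indeed, choose $v$ with $Tv\neq0$. By irreducibility, $aTv=v$ for some $a\in A$. Then $Ta$ fixes $Tv$, so it is not nilpotent, and some power $(Ta)^k\in TA$ with $k\ge1$ has non-zero trace.

Choose a basis $\tau(b_1),\dots,\tau(b_m)$ of $A$ with $b_i\in\Gamma$. The orbit of $y$ is infinite, so there is $g\in\Gamma$ with $g^{-1}y\notin\{b_1x,\dots,b_mx\}$. The $\tau(gb_i)$ again form a basis of $A$. Hence one of the elements $f=gb_i$ satisfies both
\[
\tr(T\tau(f))\ne0\qquad\text{and}\qquad fx\ne y .
\]

The first property gives $\|\tau(\gamma_n)\|\lesssim|\tr\tau(\gamma_nf)|\lesssim\lambda_1(\tau(\gamma_nf))$. By the second, $\gamma_nf\to x$ and $(\gamma_nf)^{-1}\to f^{-1}y\ne x$, so Lemma \ref{lem:stable} gives $|\gamma_nf|_{c,\infty}\ge|\gamma_n|_c-O(1)$. Therefore
\[
\|\tau(\gamma_n)\|\lesssim M(\gamma_nf)e^{-\mu|\gamma_nf|_{c,\infty}}\lesssim M(\gamma_n)e^{-\mu|\gamma_n|_c},
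\]
contrary to the choice of $(\gamma_n)$.
\end{proof}

\section{Gaps and limit maps}\label{sec:maps}

We continue to work with limits of normalized matrices. Write $\gamma_n\to(x,y,T)$ if $\gamma_n\to x\in\bd$, $\gamma_n^{-1}\to y\in\bd$ and $\rho(\gamma_n)/\|\rho(\gamma_n)\|\to T$. Every sequence going to infinity has a subsequence of this kind.

\subsection{Transverse maps determine the limits}

Let $Z\subset\bd$ be non-empty and invariant; it will be either $\bd$ or the set of parabolic points. Let $\xi\colon Z\to\proj(\R^d)$ and $\xi^*\colon Z\to\Gr_{d-1}(\R^d)$ be equivariant. Choose unit vectors $v_p\in\xi(p)$ and unit linear forms $w_q$ with kernel $\xi^*(q)$. In this subsection we assume that for each $\eps>0$ there is $\theta(\eps)>0$ with
\begin{equation}\label{eq:UT}
|w_q(v_p)|=\sin\angle(\xi(p),\xi^*(q))\ge\theta(\eps)\qquad\text{whenever }d_\infty(p,q)>\eps .
\end{equation}
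For continuous transverse maps on $\bd$, this holds by compactness.

Let $V$ be the invariant subspace spanned by $\xi(Z)$, and put
\[
N(\gamma)=\|\rho(\gamma)|_V\|,\qquad r(\gamma)=N(\gamma)/\|\rho(\gamma)\|\le1 .
\]
Note that $N(gh)\le N(g)N(h)$.

\begin{lem}\label{lem:N}
Suppose $\gamma_n\to x$ and $\gamma_n^{-1}\to y$. For $p\in Z\smallsetminus\{y\}$ and $q\in Z\smallsetminus\{x\}$,
\[
N(\gamma_n)\asymp\|\rho(\gamma_n)v_p\|\asymp\|w_q\circ\rho(\gamma_n)\| .
\]
\end{lem}

\begin{proof}
By equivariance,
\[
\|\rho(\gamma_n)v_p\|\,|w_q(v_{\gamma_np})|=|w_q(\rho(\gamma_n)v_p)|=\|w_q\circ\rho(\gamma_n)\|\,|w_{\gamma_n^{-1}q}(v_p)| .
\]
As $\gamma_np\to x\neq q$ and $\gamma_n^{-1}q\to y\ne p$, the second comparison follows from \eqref{eq:UT}. In particular, the order of $\|\rho(\gamma_n)v_p\|$ is the same for all $p\ne y$. This gives the first comparison, because $V$ has a basis of such vectors $v_p$: take any basis $(v_{p_i})$ and translate it by an element $g$ with $g^{-1}y\notin\{p_i\}$.
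\end{proof}

The next lemma is a form of a classical argument on the ends of groups.

\begin{lem}\label{lem:ends}
Let $G\subset\Gamma$ be an infinite set such that $gG\smallsetminus G$ and $Gg\smallsetminus G$ are finite for all $g\in\Gamma$. Then $\Gamma\smallsetminus G$ is finite.
\end{lem}

\begin{proof}
Only finitely many edges of the Cayley graph join $G$ to its complement. Let $K$ be the set of their endpoints, and suppose that the complement is infinite. Taking limits of geodesic segments in the Cayley graph, we find geodesic rays $\alpha,\beta$ from $\id$, with $\alpha$ eventually in $G$ and $\beta$ eventually outside $G$. The set $L=\alpha\cup\beta$ has linear growth, so there is some $g\notin KL^{-1}$. Then $gL$ is connected and misses $K$, so it lies entirely inside or entirely outside $G$. But $g\alpha$ is eventually in $G$ and $g\beta$ is eventually outside $G$, since $g^{\pm1}G\smallsetminus G$ is finite.
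\end{proof}

The following proposition is close in spirit to the dichotomy for boundary embeddings of Kapovich--Leeb--Porti \cite[\S5.2]{KLP}.

\begin{prop}\label{prop:lim}
Suppose that $\rho$ satisfies \textup{(D$-$)}, and that $r$ does not tend to $0$ at infinity. If $\gamma_n\to(x,y,T)$, then
\[
\xi(\gamma_np)\to\im T\qquad\text{and}\qquad\xi^*(\gamma_n^{-1}q)\to\ker T,
\]
uniformly for $p\in Z$ outside any neighborhood of $y$ and $q\in Z$ outside any neighborhood of $x$.
\end{prop}

\begin{proof}
The matrix $T$ has rank one and norm one, and $r(\gamma_n)\to\|T|_V\|$. Assume first that $T|_V\ne0$. By Lemma \ref{lem:N}, $Tv_p\ne0$ for $p\ne y$ and $w_q\circ T\ne0$ for $q\neq x$. This gives both limits pointwise. Passing to the limit in \eqref{eq:UT}, we get
\[
\|Tv_p\|=\sin\angle(\xi(p),\ker T)\ge\theta(\eps)\qquad\text{if }d_\infty(p,y)>\eps,
\]
and likewise $\|w_q\circ T\|\ge\theta(\eps)$ if $d_\infty(q,x)>\eps$. So the limits are uniform. Moreover $\|T|_V\|\ge\theta_0:=\theta(\frac13\operatorname{diam}Z)$, a bound independent of the sequence.

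It remains to exclude $T|_V=0$. We have just seen that $r$ has no limit value at infinity in $(0,\theta_0)$. By hypothesis, then, $G=\{r\ge\theta_0/2\}$ is infinite. Multiplication by a fixed $g$ on either side changes $r$ by a bounded factor. So on $gG\smallsetminus G$ and $Gg\smallsetminus G$ the function $r$ stays in a compact subset of $(0,\theta_0)$, and these sets are finite. By Lemma \ref{lem:ends}, $r\ge\theta_0/2$ outside a finite set.
\end{proof}

If $\xi$ and $\xi^*$ extend continuously to $\bd$, the conclusion of the proposition gives
\begin{equation}\label{eq:strong}
\gamma_n\to(x,y,T)\quad\Longrightarrow\quad\im T=\xi(x),\quad\ker T=\xi^*(y).
\end{equation}

\subsection{Singular value gaps}

\begin{proof}[Proof of Theorem \ref{thm:B}, \textup{(2)$\Rightarrow$(1)}]
Take $Z=\bd$. For a loxodromic $\gamma$, Definition \ref{def:maps}(i) gives $\|\rho(\gamma^n)\|\asymp\lambda_1(\rho(\gamma))^n\le N(\gamma^n)$. So Proposition \ref{prop:lim} applies and \eqref{eq:strong} holds. By \eqref{eq:U}, unique limits holds with $\xi(P)=\xi(\partial P)$ and $\xi^*(P)=\xi^*(\partial P)$. Uniform transversality is then a case of \eqref{eq:UT}.
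\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}, \textup{(1)$\Rightarrow$(2)}]
If $\Pc$ is empty, this is the non-relative theorem that a representation of a hyperbolic group satisfying (D$-$) is Anosov, and so has the required limit maps \cite[\S4]{BPS}. Suppose that $\Pc$ is non-empty, and let $Z$ be the set of parabolic points.

By \eqref{eq:U}, every limit $T$ arising from a sequence in $P\in\Pc$ has image $\xi(P)$ and kernel $\xi^*(P)$. Multiplying the sequence on the left or right by an element of $P$ shows that these spaces are $\rho(P)$-invariant. They therefore define equivariant maps $\xi,\xi^*$ on $Z$, and uniform transversality is \eqref{eq:UT}. Such a limit $T$ has $Tv_p\neq0$ for $p\ne\partial P$, so Proposition \ref{prop:lim} applies. We use it to show that $\xi$ has a limit at every $x\in\bd$.

Suppose $x$ is parabolic; by equivariance we may take $x=\partial P$. Let $p_n\to x$ in $Z\smallsetminus\{x\}$. Write $p_n=\eta_nk_n$, with $\eta_n\in P$ and $k_n$ in a fixed compact subset of $\bd\smallsetminus\{x\}$. Then $\eta_n\to\infty$. Along any subsequence with $\eta_n\to(x,x,T)$, the proposition gives $\xi(p_n)\to\im T=\xi(x)$. Hence $\xi(p_n)\to\xi(x)$.

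Suppose $x$ is conical. Take $\gamma_n\to(x,y,T)$ with $\gamma_n^{-1}x\to z\ne y$, and a compact neighborhood $K$ of $z$ missing $y$. For large $n$ the set $\gamma_nK$ is a neighborhood of $x$. By the proposition, the diameter of $\xi(Z\cap\gamma_nK)$ tends to $0$, so $\xi$ has a limit at $x$.

The same argument, with the proposition applied to the inverse sequences, works for $\xi^*$. Since $Z$ is dense, both maps extend continuously and equivariantly to $\bd$. The extensions are transverse by \eqref{eq:UT}, and they satisfy \eqref{eq:strong}. Applying \eqref{eq:strong} to sequences in $P$ gives Definition \ref{def:maps}(ii). Applying it to the powers of a loxodromic element, whose image is biproximal by Theorem \ref{thm:eig}, gives (i).
\end{proof}

\subsection{Eigenvalue gaps}

Theorem \ref{thm:eig} gives (2)$\Rightarrow$(3), and also (3)$\Rightarrow$(2) for semisimple $\rho$. So far, Definition \ref{def:maps}(ii) has not been used as a hypothesis. For general $\rho$ we use it together with the following result.

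\begin{thm}[{Zhu--Zimmer \cite[Th.\,1.14]{ZZ1}}]\label{thm:ZZ}
Let $H\le\SL(d,\R)$ be a finitely generated discrete group, with word length $|\cdot|_H$. Suppose that all eigenvalues of all elements of $H$ have modulus one, and that $\frac{\sigma_1}{\sigma_2}(h)\to\infty$ as $h\to\infty$ in $H$. Then $\frac{\sigma_1}{\sigma_2}(h)\gtrsim|h|_H^{\alpha}$ for some $\alpha>0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:B}, \textup{(3)$\Rightarrow$(2)}]
Take $Z=\bd$. We compare $\wedge^2\rho$ with
\[
W(\gamma)=N(\gamma)^2e^{-\mu|\gamma|_c},
\]
where $\mu\in(0,\mu_-]$ is chosen in Step 1. By (D$^\lambda_+$) applied to powers, all eigenvalues of $\rho(\gamma)$ have modulus one when $\gamma$ is not loxodromic.

\emph{Step 1: $\|\wedge^2\rho\|\lesssim W$ on each $P\in\Pc$.}
By Definition \ref{def:maps}(ii), a limit $T$ arising from a sequence in $P$ maps a non-empty open set of vectors into $\xi(\partial P)$. Thus $\im T=\xi(\partial P)$. Hence $w_q\circ T\ne0$ for $q\ne\partial P$, and Lemma \ref{lem:N} shows that $\|\rho\|\lesssim N$ on $P$. Also $\frac{\sigma_1}{\sigma_2}\to\infty$ along $P$, so $\rho|_P$ has discrete image and finite, hence trivial, kernel. The horoballs give $|\eta|_c\le2\log_2|\eta|_P+3$ for $\eta\in P\smallsetminus\{\id\}$. So Theorem \ref{thm:ZZ} yields $\frac{\sigma_2}{\sigma_1}(\rho(\eta))\lesssim e^{-\mu|\eta|_c}$ on $P$ once $\mu$ is small enough, and the claim follows.

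\emph{Step 2: $\|\tau\|\lesssim W$ on $\Gamma$ for each irreducible subquotient $\tau$ of $\wedge^2\rho$.}
We have $\lambda_1(\rho(\gamma))\le N(\gamma)$ for all $\gamma$. For loxodromic $\gamma$ this follows from Definition \ref{def:maps}(i), and otherwise all eigenvalues have modulus one. So (D$^\lambda_-$) gives $\lambda_1(\tau(\gamma))\lesssim N(\gamma)^2e^{-\mu|\gamma|_{c,\infty}}$, and Proposition \ref{prop:trace} applies with $M=N^2$.

\emph{Step 3: $W(g)W(h)\lesssim W(gh)$ whenever $|gh|_c=|g|_c+|h|_c$.}
Otherwise $N(g_n)N(h_n)/N(g_nh_n)\to\infty$ for a sequence of such pairs. This forces $g_n,h_n\to\infty$, so we may assume that $g_n^{\pm1}$ and $h_n^{\pm1}$ converge to points of $\bd$. The limits of $g_n^{-1}$ and $h_n$ are distinct, as $\langle g_n^{-1},h_n\rangle=0$. Choose $q\ne\lim g_n$ and $p\ne\lim h_n^{-1}$. Lemma \ref{lem:N} and \eqref{eq:UT} give the contradiction
\[
N(g_nh_n)\ge|w_q(\rho(g_nh_n)v_p)|
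=\|w_q\circ\rho(g_n)\|\,\|\rho(h_n)v_p\|\,|w_{g_n^{-1}q}(v_{h_np})|\gtrsim N(g_n)N(h_n).
\]

\emph{Step 4: \textup{(D$-$)} holds.}
We use the familiar expansion of a product of block triangular matrices. We claim that each subquotient $\tau$ of $\wedge^2\rho$ with $k$ composition factors satisfies
\[
\|\tau(\gamma)\|\lesssim(1+|\gamma|_c)^{k-1}W(\gamma).
\]
The case $k=1$ is Step 2. For $k>1$, write $\tau=\left(\begin{smallmatrix}\tau'&b\\0&\tau''\end{smallmatrix}\right)$ with $\tau'$ irreducible. Cut a geodesic of $X$ from $\id$ to $\gamma$ at each vertex lying in $\Gamma$. This gives $\gamma=s_1\cdots s_m$, where each $s_i$ lies in $S$ or in some $P\in\Pc$, and $m\le\sum_i|s_i|_c=|\gamma|_c$. Then
\[
b(\gamma)=\sum_{i=1}^m\tau'(s_1\cdots s_{i-1})\,b(s_i)\,\tau''(s_{i+1}\cdots s_m).
\]
Bound the three factors of each term by Step 2, Step 1 and induction respectively, and apply Step 3 twice. Each term has norm $\lesssim(1+|\gamma|_c)^{k-2}W(\gamma)$, which proves the claim. Taking $\tau=\wedge^2\rho$ and using $N\le\|\rho\|$, we obtain (D$-$) with exponent $\mu/2$.

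\emph{Step 5: \textup{(D$+$)} holds.}
The proof of \eqref{eq:strong} in (2)$\Rightarrow$(1) did not use (D$+$), so \eqref{eq:strong} holds here. Given $\gamma_n\to(x,y,T)$, choose $f$ with $fx\ne y$. Then $\rho(f)\im T\not\subset\ker T$ by transversality, so $\tr(T\rho(f))\ne0$ as $T$ has rank one. By (D$^\lambda_+$) and $\lambda_d\le1$,
\[
\|\rho(\gamma_n)\|\lesssim\lambda_1(\rho(\gamma_nf))\lesssim e^{\mu_+|\gamma_n|_c}.
\]
Hence $\|\rho(\gamma)\|\lesssim e^{\mu_+|\gamma|_c}$ on $\Gamma$. Since $\frac{\sigma_1}{\sigma_d}(\rho(\gamma))=\|\rho(\gamma)\|\,\|\rho(\gamma^{-1})\|$, this gives (D$+$).
\end{proof}

We end with the example promised in the introduction. It is modelled on those of Zhu--Zimmer in \cite[\S1.2]{ZZ1} and \cite[Prop.\,14.1]{ZZ2}, with the unipotent summand scaled so that it does not affect the top singular directions.

\begin{eg}\label{eg}
Let $\Gamma\le\SL(2,\Z)$ be freely generated by $a=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $b=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, and let $\Pc$ represent its three cusps. The cusped space is equivariantly quasi-isometric to the hyperbolic plane, so $\bd=\proj(\R^2)$ and $|\gamma|_{c,\infty}\asymp\log\lambda_1(\gamma)$. Let $\phi\colon\Gamma\to\Z$ be the exponent sum of $a$, and put
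\[
\rho(\gamma)=\gamma\oplus u(\gamma)\in\SL(4,\R),\qquad u(\gamma)=\begin{pmatrix}1&\phi(\gamma)/4\\0&1\end{pmatrix}.
\]
The eigenvalues of $\rho(\gamma)$ have moduli $\lambda_1(\gamma),1,1,\lambda_1(\gamma)^{-1}$, so (D$^\lambda_\pm$) hold. The maps $\xi(x)=x\oplus0$ and $\xi^*(x)=x\oplus\R^2$ are continuous, equivariant and transverse, and satisfy Definition \ref{def:maps}(i).

Let $\gamma$ be a reduced word of length $n\ge1$. Apply its letters in turn to the standard basis vector moved by its rightmost letter. By the usual ping-pong, each letter fixes one coordinate and strictly increases the absolute value of the other. The coordinates are integers, so
\[
\|\gamma\|\ge(n+1)/\sqrt2>1+n/4\ge\|u(\gamma)\| .
\]
Hence $U_1(\rho(\gamma))=U_1(\gamma)\oplus0$ and $U_3(\rho(\gamma))=U_1(\gamma)\oplus\R^2$. It follows that $\xi$ is a homeomorphism onto $\Lambda_1(\rho)$, the accumulation set of the lines $U_1(\rho(\gamma))$. Unique limits and uniform transversality also hold, with $\xi(P)=\xi(\partial P)$ and $\xi^*(P)=\xi^*(\partial P)$.

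However, $\frac{\sigma_1}{\sigma_2}(\rho(a^n))\to8$, so (D$-$) fails. Thus semisimplicity cannot be dropped from Theorem \ref{thm:A}, and the hypothesis on $\Lambda_1(\rho)$ cannot replace attraction at parabolic points in Theorem \ref{thm:B}.
\end{eg}

\begin{thebibliography}{GGKW}

\bibitem[AMS]{AMS} H. Abels, G. Margulis and G. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem[Ben]{Ben} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997), 1--47.

\bibitem[BPS]{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019), 3343--3414.

\bibitem[Bow]{Bow} B. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012), 1250016.

\bibitem[DGLM]{DGLM} T. Delzant, O. Guichard, F. Labourie and S. Mozes, \emph{Well displacing representations and orbit maps}, arXiv:0704.3499.

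\bibitem[GM]{GM} D. Groves and J. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008), 317--429.

\bibitem[GGKW]{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. 21 (2017), 485--584.

\bibitem[KL]{KL} M. Kapovich and B. Leeb, \emph{Relativizing characterizations of Anosov subgroups, I}, Groups Geom. Dyn. 17 (2023), 1005--1071.

\bibitem[KLP]{KLP} M. Kapovich, B. Leeb and J. Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. 3 (2017), 808--898.

\bibitem[KP22]{KP22} F. Kassel and R. Potrie, \emph{Eigenvalue gaps for hyperbolic groups and semigroups}, J. Mod. Dyn. 18 (2022), 161--208.

\bibitem[KP25]{KP25} F. Kassel and R. Potrie, \emph{A simultaneous Abels--Margulis--Soifer lemma}, arXiv:2508.08111.

\bibitem[RR]{RR} H. Radjavi and P. Rosenthal, \emph{Simultaneous Triangularization}, Springer, 2000.

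\bibitem[Tso]{Tso} K. Tsouvalas, \emph{Anosov representations, strongly convex cocompact groups and weak eigenvalue gaps}, arXiv:2008.04462.

\bibitem[Zhu21]{Zhu21} F. Zhu, \emph{Relatively dominated representations}, Ann. Inst. Fourier 71 (2021), 2169--2235.

\bibitem[Zhu23]{Zhu23} F. Zhu, \emph{Relatively dominated representations from eigenvalue gaps and limit maps}, Geom. Dedicata 217 (2023); arXiv:2102.10611.

\bibitem[ZZ1]{ZZ1} F. Zhu and A. Zimmer, \emph{Relatively Anosov representations via flows I: theory}, Groups Geom. Dyn. (2025); arXiv:2207.14737.

\bibitem[ZZ2]{ZZ2} F. Zhu and A. Zimmer, \emph{Relatively Anosov representations via flows II: examples}, arXiv:2207.14738.

\end{thebibliography}

\end{document}
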